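\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbf E}
\newcommand{\bp}{\mathbf p}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\qed}{$\blacksquare$\medskip}

\title{On the higher order correlation functions of the characteristic polynomials of sparse hermitian random matrices with finite mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study correlation functions of any even order $2m$ of the characteristic polynomials of weighted Erd\H{o}s--R\'enyi graphs $G(n,\frac pn)$ with fixed $p$. In this regime only the case $m=1$ was known. For all $m$, $p$ and $\lambda_0$ we express the exponential growth rate by a finite dimensional variational problem. We prove that every local limit near $\lambda_0$ is an average, over the maximizers, of rescaled GUE correlation functions. For generic weights the average has a single term. For small $p$ the correlation functions factorize. For large $p$ they have the GUE form exactly on an interval $(-\lambda_*,\lambda_*)$, where $\lambda_*=2-(4m-2)/p+O(p^{-2})$ for Gaussian weights. At $\lambda_0=0$ the Gaussian ensemble has a sharp threshold $p_c(m)$ of order $m$, and the transition is discontinuous for every $m\ge2$.
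\end{abstract}

\section{Introduction and main results}

Fix $p>0$ and an integer $m\ge1$, and write $k=2m$. We deal with the hermitian matrices
\begin{equation}\label{ens}
M_n=(d_{jl}w_{jl})_{j,l=1}^n,\qquad \mathbf P\{d_{jl}=p^{-1/2}\}=\frac pn=1-\mathbf P\{d_{jl}=0\},
\end{equation}
where $d_{lj}=d_{jl}$, $w_{lj}=\overline{w_{jl}}$, and all the variables with $j\le l$ are independent. The weights above the diagonal are copies of a complex variable $w$ with a rotation invariant law. The diagonal weights are copies of a real symmetric variable $w_0$. We assume throughout that
\begin{equation}\label{mom}
\E|w|^2=1,\qquad \E|w|^{4m}<\infty,\qquad \E w_0^{2m}<\infty,
\end{equation}
and that the laws of $|w|$ and $w_0$ each have at least $2m$ nonzero points in their supports. The main example is that of standard Gaussian weights.

The limiting eigenvalue distribution of \eqref{ens} is known to exist, but it is not explicit (see \cite{KSV}). Local eigenvalue statistics of GUE type in the delocalized phase were predicted in \cite{MF}. Bulk universality is proved for growing degrees, for instance for $p\ge n^\varepsilon$ in \cite{HLY}.

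The correlation functions of the characteristic polynomials are a more tractable test of local behavior. They are defined by
\begin{equation}\label{F}
F_{2m}(\Lambda)=\E\prod_{j=1}^{2m}\det(M_n-\lambda_j),\qquad
D_{2m}(\Lambda)=F_{2m}(\Lambda)\prod_{j=1}^{2m}F_{2m}(\lambda_jI)^{-1/2m},
\end{equation}
with $\Lambda=\diag\{\lambda_j\}=\lambda_0I+X/n$, $X=\diag\{x_j\}$ and real $\lambda_0$. In $D_{2m}$ the $x_j$ are real. For GUE \cite{BH} and $|\lambda_0|<2$ the limit of $D_{2m}$ is $S_{2m}(\pi\rho_{sc}(\lambda_0)X)$. Here $\rho_{sc}$ is the semicircle density and
\[
S_{2m}(X)=\int_{U(2m)}e^{i\tr XUJU^*}dU,\qquad J=\diag\{I_m,-I_m\}.
\]
By the Harish-Chandra/Itzykson--Zuber formula and the Cauchy determinant (cf.\ \cite[Section 4]{Af}), $S_{2m}$ is a constant multiple of each of
\begin{equation}\label{S}
\sum_{|K|=m}\frac{\exp\{i\sum_{j\in K}x_j-i\sum_{l\notin K}x_l\}}{\prod_{j\in K,\,l\notin K}(x_j-x_l)},\qquad
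\frac{\det\Big\{\dfrac{\sin(x_j-x_{m+l})}{x_j-x_{m+l}}\Big\}_{j,l=1}^m}{\Delta(x_1,\dots,x_m)\Delta(x_{m+1},\dots,x_{2m})},
\end{equation}
where $\Delta$ is the Vandermonde determinant. The same limit was obtained for Wigner matrices in \cite{GK} ($m=1$) and \cite{Sh} (all $m$).

The ensemble \eqref{ens} with Gaussian weights was studied by Afanasiev \cite{Af}. He obtained the GUE limit of every even order when $p\to\infty$. For fixed $p$ he treated $m=1$ and found a transition: $D_2$ has a sine kernel limit if $\lambda_0^2<4-8/p$, and tends to $1$ otherwise. The non-hermitian analogue \cite{AS} also concerns the second correlation function. As far as we know, no asymptotics were available for fixed $p$ and $m\ge2$. The integral representation of \cite{Af} then has $\binom{4m}{2m}-1$ real variables and an oscillating integrand, and no suitable contour is known.

We treat all $m$ for fixed $p$. The answer depends on the weights only through
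\[
\mu_l=p^{1-l}\E|w|^{2l},\qquad l=1,\dots,k .
\]
For $z\in\mathbb C$ and an array $q=(q_{ab})_{a,b=0}^m$ with $q_{00}=1$, define $Y_{ab}$, $0\le a,b\le m$, by
\begin{equation}\label{Yab}
Y_{ab}=\partial_t^a\partial_{t'}^b\exp\Big\{zt+\bar zt'+\sum_{a'+b'\ge1}\mu_{a'+b'}q_{a'b'}\frac{t^{a'}t'^{\,b'}}{a'!\,b'!}\Big\}\Big|_{t=t'=0}.
\end{equation}
Put $A=Y_{mm}$ and consider the algebraic system
\begin{equation}\label{sys}
A\,q_{ab}=(-1)^{a+b}\,Y_{m-a,m-b},\qquad 0\le a,b\le m .
\end{equation}
For $\Im z>0$ let $\cQ(z,\mu)$ be the set of solutions of the form $q_{ab}=\int g^a\bar g^b\nu(dg)$, where $\nu$ is a compactly supported probability measure on $\{\Im g\ge0\}$. For real $\lambda_0$ let $\cQ(\lambda_0)$ consist of all limits of sequences $q^{(j)}\in\cQ(\lambda_0+i\eta_j,\mu^{(j)})$ with $\eta_j\downarrow0$ and $\mu^{(j)}\to\mu$. Finally, set
\begin{equation}\label{f}
W_l=(-1)^l\sum_{a+b=l}\binom ma\binom mb q_{ab}^2,\qquad
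f(q)=\log A-\frac12\sum_{l=1}^k\mu_lW_l,\qquad s(q)=q_{10}.
\end{equation}
The set $\cQ(\lambda_0)$ turns out to be compact and nonempty. Let $\mathcal S(\lambda_0)$ be the set of values of $s$ at the maximizers of $f$ on $\cQ(\lambda_0)$. We call $\lambda_0$ \emph{regular} if $\mathcal S(\lambda_0)$ is a single point $s$, and then put $\rho_m(\lambda_0)=\Im s/\pi\ge0$.

\begin{theorem}\label{th1}
Let $m\ge1$, $p>0$ and $\lambda_0\in\mathbb R$ be arbitrary.
\begin{enumerate}[(i)]
\item $\displaystyle\lim_{n\to\infty}n^{-1}\log F_{2m}(\lambda_0I)=\max_{q\in\cQ(\lambda_0)}f(q)$.
\item Every sequence $n\to\infty$ has a subsequence along which, locally uniformly in $X\in\mathbb C^{2m}$,
\begin{equation}\label{mix}
\frac{F_{2m}(\lambda_0I+X/n)}{F_{2m}(\lambda_0I)}\longrightarrow\int e^{-\Re s\,\tr X}\,S_{2m}(\Im s\cdot X)\,\sigma(ds)
\end{equation}
for some probability measure $\sigma$ on $\mathcal S(\lambda_0)$. In particular, if $\lambda_0$ is regular, then
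\begin{equation}\label{pure}
\lim_{n\to\infty}D_{2m}(\Lambda)=S_{2m}\big(\pi\rho_m(\lambda_0)X\big).
\end{equation}
\item Regularity holds for Lebesgue almost all values of $(\lambda_0,\mu_2,\dots,\mu_{2m})$. If $m=2$, it holds for every fixed law of the weights and almost all $(p,\lambda_0)$.
\end{enumerate}
\end{theorem}

\emph{Remarks}
\begin{enumerate}
\item The right side of \eqref{pure} is the GUE limit with density $\rho_m$ if $\rho_m>0$, and it equals $1$ if $\rho_m=0$. So the two behaviors found in \cite{Af}, and their mixtures, are the only possible ones at every order.
\item The Gaussian weights form a curve in the space of the $\mu_l$, so the first assertion of (iii) says nothing about them. For $m\ge3$ we prove their regularity only in the ranges given by Theorems \ref{th2} and \ref{th3}. Elsewhere we prove \eqref{mix} but not \eqref{pure}.
\end{enumerate}

\begin{theorem}\label{th2}
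There are $0<p_-<p_+<\infty$, depending only on $m$ and the law of $w$, such that the following holds.
\begin{enumerate}[(i)]
\item If $m=1$, every $\lambda_0$ is regular and $\pi\rho_1(\lambda_0)=(1-\mu_2-\lambda_0^2/4)_+^{1/2}$.
\item If $p\le p_-$, every $\lambda_0$ is regular and $D_{2m}(\Lambda)\to1$. The same is true for any $p$ when $|\lambda_0|$ is large enough.
\item If $p\ge p_+$, every $\lambda_0$ is regular, and $\rho_m(\lambda_0)>0$ if and only if $|\lambda_0|<\lambda_*(m,p)$. Moreover, as $p\to\infty$,
\[
\lambda_*(m,p)=2-\frac{(2m-1)\E|w|^4}{p}+O(p^{-2}),\qquad
\pi^2\rho_m(\lambda_0)^2=1-\frac{\lambda_0^2}4+O(p^{-1})\quad(|\lambda_0|<\lambda_*).
\]
\end{enumerate}
\end{theorem}

For Gaussian weights $\mu_2=2/p$, so (i) contains \cite[Theorem 1]{Af}. Our last result shows that the threshold $p=2$, and the continuity of the transition there, are special to $m=1$.

\begin{theorem}\label{th3}
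Let the weights be Gaussian and $\lambda_0=0$. There is $p_c(m)\in(0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item If $p<p_c(m)$, the point $0$ is regular and $D_{2m}(\Lambda)\to1$.
\item If $p>p_c(m)$, then $\mathcal S(0)\subset i(0,\infty)$. Hence every limit point of $D_{2m}$ is an average of GUE limits with strictly positive densities.
\item $p_c(1)=2$. For $m\ge2$ we have $cm\le p_c(m)<2m$ with an absolute constant $c>0$, and
\[
\liminf_{p\downarrow p_c(m)}\ \min_{s\in\mathcal S(0)}\Im s>0 .
\]
\end{enumerate}
\end{theorem}

The proofs use no steepest descent. Since $F_{2m}$ depends on finitely many moments of the entries, adding a small GUE matrix has exactly the same effect as changing the probabilities of the edges. This is an exact form of the moment matching of \cite{TV,EYY}. It follows that, once the edge counts are fixed, each local limit is an eigenfunction of a matrix Laplacian. This step resembles stochastic stability for spin glasses \cite{AC}. The reality of the zeros and the Paley--Wiener theorem then identify the eigenfunction. A characterization of local eigenvalue statistics in a related spirit, by loop equations, is given in \cite{BoH}. The variational formula combines the cavity scheme of \cite{ASS} with the entropy of \cite{BC,DA}. For large deviations of sparse spectra see also \cite{BGM}.

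Section \ref{s2} contains the representations of $F_{2m}$ and an a priori bound. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The Appendix states the facts about random trees that we use. The letters $C,c$ stand for positive constants independent of $n$.

\section{Representations and an a priori bound}\label{s2}

Put $Z_n(z)=\E|\det(M_n-z)|^k=F_{2m}(\diag\{zI_m,\bar zI_m\})$. The result of this section is the following.

\begin{proposition}\label{pr1}
For all large $n$ and all $x\in\mathbb C$ we have $Z_n(\lambda_0+x/n)\le Ce^{C|x|}Z_n(\lambda_0)$.
\end{proposition}

Here and in Section \ref{s3} the normalization $\mu_1=1$ plays no role.

\subsection{Reduction to finitely many weights}

By rotation invariance, $F_{2m}$ depends on the entries only through $\mu_l=n\E|(M_n)_{12}|^{2l}$ and $\delta_l=n\E(M_n)_{11}^l$, $1\le l\le k$. By the Richter--Tchakaloff theorem \cite{BT}, a finite measure on a Borel set can be replaced by a finitely supported measure on that set without changing finitely many given integrals. Split $(0,\infty)$ into $k$ sets charged by the law of $|w|^2$, and apply this theorem on each set to the moments of orders $0,\dots,k$. Do the same for $w_0$.

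We may therefore assume the following. An entry above the diagonal has a uniform phase. Its squared modulus equals $\xi_r>0$ with probability $p_r/n$, $r=1,\dots,r_0$, and is zero otherwise. The $\xi_r$ are distinct, $p_r>0$ and $r_0\ge k$. Such an entry is called an edge of type $r$. A diagonal entry takes finitely many, and at least $k$, nonzero values, each with probability $\mathrm{const}/n$. A nonzero diagonal entry is called a loop.

Write $\bp=(p_r)$ and $|\bp|=\sum p_r$. The linear map $\bp\mapsto\mu$, $\mu_l=\sum_rp_r\xi_r^l$, is onto, and so is its analogue for loops. Hence \emph{every $(\mu',\delta')$ near $(\mu,\delta)$ is realized by changing only the probabilities}, by relative amounts $O(|\mu'-\mu|+|\delta'-\delta|)$.

Let $N=(N_r)$ count the edges of each type, let $|N|=\sum N_r$, and let $L$ count the loops. We have
\begin{equation}\label{crude}
|\det(M_n-z)|^k\le C^n(1+|z|)^{kn}e^{C|N|},\qquad Z_n(\lambda_0+i\eta)\ge Z_n(\lambda_0)\ge e^{-Cn}.
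\end{equation}
The first bound is Hadamard's inequality. For the last one use the empty graph if $\lambda_0\ne0$, and the perfect matchings (with one loop for odd $n$) if $\lambda_0=0$. Thus the events $\{|N|>Kn\}$, for large $K$, and $\{L>\varepsilon n\}$, for any $\varepsilon>0$, give an exponentially small relative contribution to $Z_n$. This stays true with an additional factor $e^{C(n+|N|)}$. We call these events negligible. Comparing the two laws off the first event, we get, for $(\mu',\delta')$ near $(\mu,\delta)$,
\begin{equation}\label{lip}
Z_n(\lambda_0;\mu',\delta')\le2\exp\{Cn(|\mu'-\mu|+|\delta'-\delta|)\}\,Z_n(\lambda_0;\mu,\delta).
\end{equation}
The constants are locally uniform in $(\mu,\delta)$. We also use the scaling relation
\begin{equation}\label{scal}
F_{2m}\big(\gamma\Lambda;(\gamma^{2l}\mu_l),(\gamma^l\delta_l)\big)=\gamma^{kn}F_{2m}(\Lambda;\mu,\delta).
\end{equation}

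\subsection{Integral representation at $\lambda_0=0$}

Scaling does not move the point $0$, which needs a separate argument. For $\kappa\in\mathbb R^k$ define $B_l(\kappa)$ by $\sum_lB_lt^l/l!=\exp\{\sum_{l=1}^k\mu_l\kappa_lt^l/l!\}$, and set
\begin{equation}\label{f0}
f_0(\kappa)=\log B_k(\kappa)-\frac12\sum_{l=1}^k\binom kl\mu_l\kappa_l^2,\qquad\kappa\in[0,\infty)^k .
\end{equation}

\begin{lemma}\label{lem0}
Suppose that $\delta_l=0$ for odd $l$. Then, locally uniformly in $(\mu,\delta)$,
\begin{equation}\label{centre}
Z_n(t/n)\le Ce^{Ct^2/n}Z_n(0),\qquad t\in\mathbb R .
\end{equation}
Moreover, $\liminf n^{-1}\log Z_n(0)\ge\max f_0$ along even $n$.
\end{lemma}

\emph{Proof.} We follow the Grassmann computation of \cite[Section 2]{Af}, based on \cite{Sh}. Keep the laws of the entries fixed, but let the size of the matrix be $n'$. The product of the determinants is the Berezin integral of $\exp\{\sum\lambda_a\bar\psi_{ja}\psi_{ja}-\sum M_{jj'}\chi_{jj'}\}$, where $\chi_{jj'}=\sum_{a\le k}\bar\psi_{ja}\psi_{j'a}$. Averaging over an entry with $j<j'$ gives
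\[
1+\frac1n\sum_{l=1}^k\frac{\mu_l}{l!^2}(\chi_{jj'}\chi_{j'j})^l
=\exp\Big\{\frac1n\sum_{l=1}^k(-1)^l\tilde\mu_l\tr\Psi_l^{j}\Psi_l^{j'}\Big\}.
\]
Here $\tilde\mu_1=\mu_1$, $\tilde\mu_l=\mu_l+O(1/n)>0$, and $(\Psi^j_l)_{\alpha\beta}=\prod_{e\le l}\bar\psi_{j\alpha_e}\psi_{j\beta_e}$ for increasing $l$-tuples $\alpha,\beta$. Complete the sum over $j<j'$ to a square. The terms with $j=j'$ and the loops leave a factor $\exp\{P_n(\chi_{jj})/n\}$ at each vertex, where $P_n$ is an even polynomial with bounded real coefficients.

Let $R_l$ be independent GUE matrices of size $\binom kl$ with entries of variance $\tilde\mu_l/n$. The Hubbard--Stratonovich transformation and the substitution $\bar\psi\to-i\bar\psi$ yield
\begin{gather*}
F^{(n')}_{2m}(\Lambda)=(-1)^{mn'}\,\E\,\mathcal A_n(R_1-i\Lambda,R_2,\dots,R_k)^{n'},\\
\mathcal A_n(R)=\int\exp\Big\{\sum_l\tr R_l\Psi_l+\frac1nP_n(-i\tr\Psi_1)\Big\}\,d\bar\psi\,d\psi .
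\end{gather*}
The polynomial $\mathcal A_n$ has real coefficients. It is invariant under transposing all the $R_l$, as the substitution $\psi\to\bar\psi$, $\bar\psi\to-\psi$ shows. So it is real on hermitian matrices. Its coefficients converge as $n\to\infty$, and the limit equals $B_k(\kappa)$ at $R_l=\mu_l\kappa_lI$.

Put $I_{n'}=\E|\mathcal A_n(R)|^{n'}$. For even $n'$ we have $F^{(n')}_{2m}(0)=I_{n'}$. Restricting the expectation to a neighborhood of $R_l=\mu_l\kappa_lI$ proves the last assertion of the lemma. Shifting the contour of $R_1$ gives
\[
Z_n(t/n)\le e^{kt^2/(2\mu_1n)}I_n .
\]
This proves \eqref{centre} for even $n$.

The sequence $I_{n'}$ is log-convex and lies between $e^{-Cn}$ and $e^{Cn}$ for $n'\le2n$. Hence $I_{n-2}$, $I_{n-1}$ and $I_n$ are comparable. For odd $n$ let $\mathcal I$ be the number of isolated vertices that carry a loop. Removing one or two of them gives
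\[
cI_{n-1}\le\E\,\mathcal I\det M_n^k\le CI_{n-1},\qquad \E\,\mathcal I(\mathcal I-1)\det M_n^k\le CI_{n-2}.
\]
By the Cauchy--Schwarz inequality $Z_n(0)\ge cI_n$, which completes the proof. \qed

\subsection{The heat flow}

We extend symmetric functions of $x_1,\dots,x_k$ to $k\times k$ matrices by evaluating them at the eigenvalues. The Laplacian on hermitian matrices then acts as
\[
\cL=\Delta(X)^{-1}\sum_j\partial_j^2\,\Delta(X)=\sum_j\partial_j^2+\sum_{j\ne l}\frac{\partial_j-\partial_l}{x_j-x_l}.
\]
For symmetric entire $\Phi$ of exponential type put $T_\tau\Phi(X)=e^{-\tau\cL/2}\Phi(X)=\E\,\Phi(X+iQ)$, where $Q$ is a $k\times k$ GUE matrix with entries of variance $\tau$. If $B$ is hermitian and $H_\tau$ is a GUE matrix of the same size with entries of variance $\tau$, then
\begin{equation}\label{dual}
\E\prod_j\det(B+H_\tau-x_j)=T_\tau\prod_j\det(B-x_j).
\end{equation}
This is the known GUE duality (see \cite{De}). To check it, put $G_j=(B-x_j)^{-1}$. The Laplacian in $B$ and the operator $-\cL$ both multiply the product by $\sum_{j,l}\tr G_jG_l-\sum_j(\tr G_j)^2$.

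\begin{lemma}\label{lemconv}
Let $\zeta$ be a real polynomial with only real zeros, let $\Phi_\zeta(X)=\prod_j\zeta(x_j)$, and let $\gamma_\tau$ be a centered Gaussian variable of variance $\tau/2$. Then for real $t,y$
\begin{equation}\label{conv}
|\zeta(t+iy)|^k\le e^{my^2/\tau}\,\E\,(T_\tau\Phi_\zeta)\big((t+\gamma_\tau)I\big).
\end{equation}
\end{lemma}

\emph{Proof.} We may take $\zeta(x)=\det(B-x)$. A $2\times2$ GUE matrix has eigenvalues $\gamma'\pm\varrho$, where $\gamma'$ is a copy of $\gamma_\tau$ and $2\varrho^2/\tau$ is an independent $\chi^2_3$ variable. Averaging a polynomial over the complex shift $\gamma_\tau+i\gamma'$ does not change it. So \eqref{dual} with two factors gives
\[
\E\det(B+H_\tau-t-\gamma_\tau)^2=\E|\zeta(t+i\varrho)|^2\ge e^{-y^2/\tau}|\zeta(t+iy)|^2 .
\]
We used that $|\zeta(t+iy)|$ increases with $|y|$ and that $\mathbf P\{\varrho\ge|y|\}\ge e^{-y^2/\tau}$. Now apply Jensen's inequality and \eqref{dual} with $k$ factors. \qed

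Let $\mathcal Z$ be the class of locally uniform limits of sequences of such polynomials obeying a common bound $Ce^{C|x|}$. Inequality \eqref{conv} extends to $\mathcal Z$. The class is stable under multiplication by $e^{\alpha x}$, $\alpha\in\mathbb R$.

\subsection{Proof of Proposition \ref{pr1}}

For $|x|\ge\varepsilon n$ the bound follows from \eqref{crude}. Let $x=t+iy$, $|x|<\varepsilon n$, with small $\varepsilon$, and put $\tau=1+|y|$. The matrix $M_n+H_\tau/n$ has moments $(\mu',\delta')$ within $C\tau/n$ of $(\mu,\delta)$, and the odd $\delta_l'$ vanish. For all real $t'$ we have
\[
Z_n(\lambda_0+t'/n;\mu',\delta')\le Ce^{C(|t'|+\tau)}Z_n(\lambda_0).
\]
Indeed, for $|t'|\ge\varepsilon n$ this follows from \eqref{crude}. For $|t'|<\varepsilon n$ it follows from \eqref{lip}, combined with \eqref{scal} if $\lambda_0\neq0$ and with \eqref{centre} if $\lambda_0=0$. Apply \eqref{conv} to
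\[
\zeta_n(x)=\det(M_n-\lambda_0-x/n)
\]
and use \eqref{dual}. We get $Z_n(\lambda_0+x/n)\le e^{my^2/\tau}\,\E Z_n(\lambda_0+(t+\gamma_\tau)/n;\mu',\delta')\le Ce^{C|x|}Z_n(\lambda_0)$. \qed

\section{Proof of Theorem \ref{th1}}\label{s3}

\subsection{A characterization of $S_{2m}$}

\begin{lemma}\label{lemrig}
Let $\zeta$ be a random element of $\mathcal Z$ with a nonrandom bound $|\zeta(x)|\le Ce^{C|x|}$. Put $\Psi(X)=\E\prod_j\zeta(x_j)$ and $h(x)=\E|\zeta(x)|^k$. Suppose that, for some real $\beta$,
\[
\cL\Psi=-k\beta\Psi,\qquad\int_{\mathbb R}\frac{h(t)}{1+t^2}\,dt<\infty .
\]
Then $\Psi=0$ if $\beta<0$, and $\Psi(X)=\Psi(0)S_{2m}(\sqrt\beta X)$ if $\beta\ge0$.
\end{lemma}

\emph{Proof.} We have $h(x)=\Psi(\diag\{xI_m,\bar xI_m\})$, and H\"older's inequality gives
\begin{equation}\label{hold}
|\Psi(X)|^k\le\prod_jh(x_j).
\end{equation}
Since $T_\tau\Psi=e^{m\beta\tau}\Psi$, inequality \eqref{conv} implies, for $\tau\ge1$,
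\begin{equation}\label{hb}
h(t+iy)\le e^{my^2/\tau+m\beta\tau}\,\E h(t+\gamma_\tau)\le C(1+t^2+\tau)\,e^{my^2/\tau+m\beta\tau}.
\end{equation}
If $\beta<0$, let $\tau\to\infty$. If $\beta=0$, the choice $\tau=1+y^2$ shows that $\Psi$ is a polynomial. Then $h$ is a nonnegative polynomial on $\mathbb R$, and the integrability condition makes it constant there. Letting $\tau\to\infty$ in the first inequality of \eqref{hb}, we see that $\Psi$ is bounded, hence constant.

If $\beta>0$, rescale $X$ so that $\beta=1$. With $\tau=1+|y|$, \eqref{hb} and \eqref{hold} give $|\Psi(X)|\le C(1+|X|)^Ce^{\sum|\Im x_j|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho}, $\Delta\cdot\Psi$ is the Fourier transform of a distribution supported in the cube $[-1,1]^k$. The equation
\begin{equation}\label{helm}
\Big(\sum_j\partial_j^2+k\Big)(\Delta\cdot\Psi)=0
\end{equation}
puts this support on the sphere of radius $\sqrt k$. The sphere meets the cube only at the vertices. Hence $\Delta\cdot\Psi=\sum_\epsilon P_\epsilon(X)e^{i\epsilon\cdot X}$, where $\epsilon\in\{\pm1\}^k$ and the $P_\epsilon$ are polynomials. Each $P_\epsilon$ is antisymmetric in the variables of the same sign. So it is divisible by the two corresponding Vandermonde determinants, and
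\begin{equation}\label{exp}
\Psi(X)=\sum_\epsilon\frac{R_\epsilon(X)\,e^{i\epsilon\cdot X}}{\prod_{\epsilon_j=1,\,\epsilon_l=-1}(x_j-x_l)}
\end{equation}
with polynomials $R_\epsilon$.

Let $n_\epsilon$ be the number of pluses in $\epsilon$, and suppose $R_\epsilon\neq0$. For a generic $y\in\mathbb R^k$ with sign pattern $\epsilon$,
\[
|\Psi(-iTy)|\sim c\,T^{\deg R_\epsilon-n_\epsilon(k-n_\epsilon)}\,e^{T\sum|y_j|},\qquad T\to+\infty .
\]
Let $\epsilon^0=(1,\dots,1,-1,\dots,-1)$ have $m$ pluses. Then
\[
h(\pm iT)=(-2iT)^{-m^2}R_{\epsilon^0}(-iT\epsilon^0)\,e^{kT}+O(T^Ce^{(k-2)T}).
\]
To justify the error term, note that the sum of the other terms of \eqref{exp} is holomorphic in the unit polydisc around $-iT\epsilon^0$. Its product with $\Delta$ obeys the stated bound there, hence so does its value at the center.

Let $d$ be the degree of $T\mapsto R_{\epsilon^0}(-iT\epsilon^0)$. If this polynomial vanishes, \eqref{hold} gives $\Psi=0$. Otherwise \eqref{hold} gives
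\begin{equation}\label{deg}
\deg R_\epsilon-n_\epsilon(k-n_\epsilon)\le d-m^2\qquad\text{whenever }R_\epsilon\ne0 .
\end{equation}
For $\epsilon=\epsilon^0$ this says that the top homogeneous part $R^{\rm top}$ of $R_{\epsilon^0}$ has degree $d$, so that $R^{\rm top}(\epsilon^0)\ne0$. On the other hand, \eqref{helm} gives $(\sum\partial_j^2+2i\epsilon^0\cdot\nabla)P_{\epsilon^0}=0$. So the top part of $P_{\epsilon^0}$ is invariant under translations along $\epsilon^0$. The two Vandermonde factors are invariant too, whence $R^{\rm top}(0)=R^{\rm top}(\epsilon^0)\ne0$. Thus $d=0$. Now \eqref{deg} forces $R_\epsilon=0$ for $n_\epsilon\neq m$. By symmetry the remaining $R_\epsilon$ all equal the same constant, and \eqref{exp} is a multiple of \eqref{S}. \qed

\subsection{Decomposition of the local limit}\label{sdec}

Put $\|\zeta\|^k=\int_{\mathbb C}|\zeta(x)|^ke^{-C_0|x|}d^2x$ with a large $C_0$. By subharmonicity, $|\zeta(x)|\le Ce^{C|x|}\|\zeta\|$ for entire $\zeta$. Together with Proposition \ref{pr1} this shows that $\E\|\zeta_n\|^k/Z_n(\lambda_0)$ stays between two positive constants.

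Reweight the law of $M_n$ by $\|\zeta_n\|^k$. The negligible events remain negligible, and $\zeta_n/\|\zeta_n\|$ lies in a compact set of entire functions. Pass to a subsequence along which the above ratio tends to some $c_0$ and $(N/n,\zeta_n/\|\zeta_n\|)$ converges in law to a pair $(u,\zeta)$. Here $u$ is bounded and $\zeta\in\mathcal Z$. Set
\[
\Phi_u(X)=c_0\,\E\Big\{\prod_j\zeta(x_j)\,\Big|\,u\Big\},\qquad\bar u=u-\bp/2 .
\]

For $\theta\in\mathbb R^{r_0}$ replace $p_r$ by $p_r(1+\theta_r/n+O(n^{-2}))$, and multiply the loop probabilities by factors $1+O(1/n)$. Off the negligible events, the density of the new law with respect to the old one is $\exp\{\theta\cdot(N/n-\bp/2)+o(1)\}$. So the new correlation function at $\lambda_0I+X/n$, divided by the old $Z_n(\lambda_0)$, converges to
\[
\Phi^\theta(X)=\E\,e^{\theta\cdot\bar u}\Phi_u(X).
\]
The convergence is locally uniform, with a bound $Ce^{C|X|}$. Choose vectors $\theta^H$ and $\theta^S$ such that
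\begin{equation}\label{theta}
\sum_rp_r\theta_r^H\xi_r^l=\mathbf 1_{l=1},\qquad\sum_rp_r\theta_r^S\xi_r^l=2l\mu_l,\qquad l=1,\dots,k .
\end{equation}
Adding $H_\tau/n$ to the matrix changes $\mu_l$ by $\tau\mathbf 1_{l=1}/n+O(n^{-2})$ and $\delta$ by $O(1/n)$. So it has the same effect as replacing $\theta$ by $\theta+\tau\theta^H$. In the same way, multiplying the matrix by $1+t/n$ amounts to replacing $\theta$ by $\theta+t\theta^S$. Thus \eqref{dual} and \eqref{scal} give
\[
T_\tau\Phi^\theta=\Phi^{\theta+\tau\theta^H},\qquad\Phi^{\theta+t\theta^S}(X+t\lambda_0I)=e^{kt}\Phi^\theta(X).
\]
These identities hold for all $\theta$. By uniqueness of the Laplace transform, almost surely
\begin{equation}\label{pde}
\cL\Phi_u=-2(\theta^H\cdot\bar u)\Phi_u,\qquad\Phi_u(X+t\lambda_0I)=e^{t(k-\theta^S\cdot\bar u)}\Phi_u(X).
\end{equation}
Define
\begin{equation}\label{ab}
\alpha(u)=\frac{\theta^S\cdot\bar u-k}{k\lambda_0}\quad(\alpha(u)=0\text{ if }\lambda_0=0),\qquad\beta(u)=\alpha(u)^2+\frac{\theta^H\cdot\bar u}m ,
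\end{equation}
and put $\Psi_u=e^{\alpha(u)\tr X}\Phi_u$.

If $\lambda_0\ne0$, then $\Psi_u$ is invariant under $X\to X+tI$, and \eqref{pde} gives $\cL\Psi_u=-k\beta(u)\Psi_u$. If $\lambda_0=0$, the last equation is the first one in \eqref{pde}. In that case \eqref{centre} gives $\E\Phi_u(tI)\le C$ for all real $t$, so $\int\Phi_u(tI)(1+t^2)^{-1}dt<\infty$ almost surely. In both cases Lemma \ref{lemrig} applies to $\Psi_u$. Therefore, along the subsequence,
\begin{equation}\label{dec}
\frac{F_{2m}(\lambda_0I+X/n)}{F_{2m}(\lambda_0I)}\longrightarrow\int e^{-\alpha(u)\tr X}S_{2m}\big(\sqrt{\beta(u)}\,X\big)\,\tilde\sigma(du).
\end{equation}
Here $\tilde\sigma(du)=\Phi_u(0)\mathbf P(du)$ is the limit law of $N/n$ when $M_n$ is reweighted by $\det(M_n-\lambda_0)^k$. It remains to find the support of $\tilde\sigma$.

\subsection{The growth rate off the real axis}

Let $\eta=\Im z>0$, and let $\nu$ be a compactly supported probability measure on $\{\Im g\ge0\}$ with moments $q_{ab}$. Take a Poisson process of pairs $(r,g)$ with intensity $p_r\nu(dg)$, and put $Y=z+\sum\xi_rg$, the sum being over its points. Then $Y_{ab}=\E Y^a\bar Y^b$ and $A=\E|Y|^k$. Also
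\[
W(\xi):=\iint|1-\xi gg'|^k\nu(dg)\nu(dg')=\sum_{l=0}^kW_l\xi^l .
\]
Let $\cT\nu$ be the law of $-1/Y$ under the weight $|Y|^k/A$. It is supported in the compact set $\mathbb D=\{\Im g\ge0,\ |g|\le1/\eta\}$.

The system \eqref{sys} says that $\cT$ preserves the moments $q$. In that case $\cT$ maps continuously into itself the nonempty compact convex set of probability measures on $\mathbb D$ with these moments. By Schauder's theorem, \emph{$\cQ(z,\mu)$ is the set of moment arrays of the fixed points of $\cT$.}

For a fixed point, the Mecke formula for Poisson processes gives
\begin{equation}\label{mecke}
\frac1A\,\E|Y|^k\sum_{(r,g)}\phi\Big(r,g,\frac{-1}{Y-\xi_rg}\Big)=\sum_rp_r\iint|1-\xi_rgg'|^k\phi(r,g,g')\,\nu(dg)\nu(dg').
\end{equation}
Apply it to the identity $1=(z+\sum\xi_rg)/Y$ and take real parts. We obtain
\begin{equation}\label{euler}
\sum_{l=1}^kl\mu_lW_l=k\big(1+\Re(zs)\big).
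\end{equation}
Note also that $W_1=-k\Re s^2$.

For a vector $\bp'$ with positive entries and moments $\mu'$, and for $q\in\cQ(z,\mu')$, put
\[
u_r=\tfrac12p_r'W(\xi_r),\qquad
f_{\bp}(\bp',q)=f(q)+\sum_r\Big(u_r\log\frac{p_r}{p_r'}+\frac{p_r'-p_r}2\Big),
\]
where $f$ is computed with $z$ and $\mu'$. Thus $f(q)=\log A-\sum u_r+|\bp'|/2$.

\begin{proposition}\label{pr2}
Let $\Im z>0$.
\begin{enumerate}[(a)]
\item For every such pair $(\bp',q)$ we have $\liminf n^{-1}\log Z_n(z)\ge f_{\bp}(\bp',q)$.
\item If $V$ is smooth on $\mathbb R^{r_0}$ and constant outside a compact set, then
\[
\limsup\frac1n\log\E|\det(M_n-z)|^ke^{nV(N/n)}\le\sup\big\{f_{\bp}(\bp',q)+V(u):\ p_r'=p_re^{\partial_rV(u)}\text{ for all }r\big\}.
\]
\end{enumerate}
In particular, $\varphi(z):=\lim n^{-1}\log Z_n(z)=\max_{\cQ(z,\mu)}f$.
\end{proposition}

\emph{Proof.} (a) Let $\nu$ be a fixed point for $\bp'$ with moments $q$. We build a labelled branching tree. The root has a label with law $\nu$. The offspring of a vertex with label $g$ is the Poisson process weighted by $|Y|^k/A$ and conditioned on $-1/Y=g$. Let $\bQ$ be the law of this tree.

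Since $\cT\nu=\nu$, the pairs (edge type, subtree) at the root form a Poisson process of intensity $p_r'\bQ$, weighted by $|Y|^k/A$. So the degree has exponential moments, and \eqref{mecke} holds with subtrees in place of labels. The symmetry of its right side shows that $\bQ$ is unimodular. The root has on average $2u_r$ edges of type $r$. By (T1) of the Appendix, each label is the root entry of the resolvent of the corresponding subtree. In particular, the labels are functions of the unlabelled tree.

We compute the quantity $J_{\ell+1}$ of (T3). A tree $\mathsf T$ of depth $\ell+1$ is specified by the multiplicities $D(r,\mathsf t)$ of the pairs (edge type, subtree of depth $\ell$) at its root. We have
\begin{gather*}
\bQ_{\ell+1}(\mathsf T)=\frac{a_\ell(\mathsf T)}A\,e^{-|\bp'|}\prod_{r,\mathsf t}\frac{(p_r'\bQ_\ell(\mathsf t))^{D(r,\mathsf t)}}{D(r,\mathsf t)!},\\
e(r,\mathsf t,\mathsf t')=p_r'\,\bQ_\ell(\mathsf t)\bQ_\ell(\mathsf t')\,b_\ell(r,\mathsf t,\mathsf t').
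\end{gather*}
Here $a_\ell$ is the conditional expectation of $|Y|^k$ under the unweighted Poisson law, and $b_\ell$ is that of $|1-\xi_rgg'|^k$ under $\bQ\otimes\bQ$, given the truncated trees. The tree $\mathsf t'$ on the root side of an edge is determined by $\mathsf T$, $r$ and $\mathsf t$. So the nonzero numbers $D(r,\mathsf t,\mathsf t')$ of (T3) are the $D(r,\mathsf t)$. On substitution, the terms with $\log\bQ_\ell(\mathsf t)$ cancel, and
\[
J_{\ell+1}=\log A+|\bp'|-\sum_ru_r(1+\log p_r')-\E_{\bQ}\log a_\ell+\frac12\sum e\log b_\ell .
\]
We have $\eta\le|Y|\le C(1+\deg)$, and both $|1-\xi_rgg'|$ and its inverse are at most $1+\xi_r/\eta^2$. By martingale convergence and (T2), the sum of the last two terms tends to $-kU(z)$ as $\ell\to\infty$.

A given loopless graph with $N_r=\lfloor nu_r\rfloor$ has probability
\[
\exp\Big\{-|N|\log n+n\sum_ru_r\log p_r-n|\bp|/2+o(n)\Big\}.
\]
If its empirical neighborhood distribution is close enough to $\bQ$, then $|\det(M_n-z)|\ge e^{n(U(z)-\varepsilon)}$ by (T1). Multiplying by the number of such graphs, given in (T3), we obtain (a).

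(b) Denote the expectation by $\tilde Z_n$. Let $M'$ be the $n\times n$ corner of $M_{n+1}$, and let $u=N/n$ refer to $M'$. Put $\tilde Z_n'=\E|\det(M'-z)|^ke^{nV(u)}$, and write $\langle\cdot\rangle$ for the corresponding normalized average. Let $\nu$ be the empirical measure of the diagonal entries of $G=(M'-z)^{-1}$. Put $p_r'=p_re^{\partial_rV(u)}$, and form $A$, $W$, $\cT$ from $\nu$ and $\bp'$. Since $\sum|G_{jl}|^2\le n/\eta^2$, the entries of $G$ between finitely many uniformly chosen distinct indices tend to zero in probability, uniformly in $M'$.

To obtain $M_n$ from $M'$, we add an asymptotically Poisson$(p_r/2)$ number of edges of type $r$ at uniformly chosen vacant places. A loop is added with probability $O(1/n)$. Each new edge $jl$ multiplies $|\det|$ by a bounded factor, which is $|1-\xi_rG_{jj}G_{ll}|+o(1)$ in probability. It multiplies $e^{nV}$ by $e^{\partial_rV(u)}+o(1)$. Hence
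\[
\tilde Z_n/\tilde Z_n'=\langle e^{E_1}\rangle+o(1),\qquad E_1=\frac12\sum_r\big(p_r'W(\xi_r)-p_r\big).
\]

To obtain $M_{n+1}$, we attach a new vertex by an asymptotically Poisson$(p_r)$ number of edges of type $r$. By the Schur complement formula the determinant is multiplied by $-Y+o(1)$, where $Y=z+\sum\xi_rG_{jj}$ is summed over the new edges. The new diagonal entry of the resolvent is $-1/Y+o(1)$. All factors are dominated by $C^{1+\deg}$. Hence
\[
\tilde Z_{n+1}/\tilde Z_n'=\langle e^{E_2}\rangle+o(1),\qquad E_2=\log A+|\bp'|-|\bp|+V(u)-u\cdot\nabla V(u).
\]
Both $E_1$ and $E_2$ are bounded.

The new vertex changes the resolvent by an operator of bounded rank and norm, so it changes $(u,\nu)$ by $o(1)$. The $n+1$ vertices are exchangeable. Thus, in the reweighted average for $M_{n+1}$, a function of the new vertex may be replaced by its mean over all vertices. Apply this to a continuous function $\phi$ of the diagonal resolvent entry, and to the number of edges of type $r$. For every bounded continuous $\Theta(u,\nu)$ we get
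\[
\Big\langle e^{E_2}\Theta\int\phi\,d(\nu-\cT\nu)\Big\rangle\to0,\qquad
\Big\langle e^{E_2}\Theta\Big(2u_r-p_r'\iint|1-\xi_rgg'|^kd\nu\,d\cT\nu\Big)\Big\rangle\to0 .
\]
The laws of $(u,\nu)$ under $\langle\cdot\rangle$ are tight by \eqref{crude}. So each of their limit points is carried by pairs with $\cT\nu=\nu$ and $2u_r=p_r'W(\xi_r)$. For such pairs $E_2-E_1=f_{\bp}(\bp',q)+V(u)$. Therefore $\limsup\log(\tilde Z_{n+1}/\tilde Z_n)$ does not exceed the supremum in (b), and (b) follows.

For the last assertion take $V=0$ and $\bp'=\bp$. \qed

\subsection{Passage to the real axis}

\begin{lemma}\label{lemb}
Every $q\in\cQ(\lambda_0)$ satisfies \eqref{sys} and \eqref{euler} with $z=\lambda_0$. For $\mu_1=1$ it also satisfies
\begin{gather}
|q_{ab}|\le A^{-(a+b)/k},\qquad A\ge ce^{-p}\big(|\lambda_0|^k+\mu_k/A\big),\label{b1}\\
|s|^2\le1/c,\qquad f(q)\le\log A+m|s|^2,\label{b2}
\end{gather}
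where $c>0$ depends only on $m$ and the law of $w$. If $\lambda_0=0$, then $q_{ab}=i^{a-b}\kappa_{a+b}$, where $\kappa_0=1,\kappa_1,\dots,\kappa_k$ is a limit of moment sequences of probability measures on $[0,\infty)$.
\end{lemma}

\emph{Proof.} We prove the estimates for a fixed point $\nu$ with $\Im z>0$, with constants that depend continuously on $\bp$. They then pass to the limit.

The first bound follows from $\int|g|^kd\nu=1/A$. Keeping only the Poisson configurations with at most one point, we get
\[
A\ge e^{-|\bp|}\Big(|z|^k+\int\sum_rp_r|z+\xi_rg|^k\,\nu(dg)\Big).
\]
Since there are at least two distinct $\xi_r$, we have
\[
\sum_rp_r|z+\xi_rg|^k\ge c\mu_k|g|^k,\qquad\sum_rp_r\xi_r|Y+\xi_rg|^{k-2}\ge c\mu_1|Y|^{k-2}.
\]
By scaling, the constants are independent of $p$. The first inequality gives \eqref{b1}. The second one and the Mecke formula give
\[
A\Im s=\E|Y|^{k-2}\Im Y\ge c\mu_1\Im s\;\E|Y|^{k-2}=c\mu_1A\,q_{11}\Im s .
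\]
As $\Im s>0$, we get $|s|^2\le q_{11}\le1/(c\mu_1)$. The function $W$ is convex, so $W(\xi)\ge1-k\xi\Re s^2$. This bounds $f$.

Finally, $\nu$ is the law of the root entry of the resolvent of a tree. For $z=i\eta$ that entry is purely imaginary, because a tree is bipartite. \qed

The proof shows that $A$ is bounded below and $q$ is bounded, uniformly in small $\eta$ and in $\mu'$ near $\mu$. So $\cQ(\lambda_0)$ is nonempty and compact, and $f$ is continuous on it.

\medskip
\emph{Proof of Theorem \ref{th1}(i).} By Proposition \ref{pr1},
\[
Z_n(\lambda_0)\le Z_n(\lambda_0+i\eta)\le Ce^{Cn\eta}Z_n(\lambda_0).
\]
Hence $\varphi(\lambda_0)=\lim n^{-1}\log Z_n(\lambda_0)$ exists and equals $\lim_{\eta\downarrow0}\varphi(\lambda_0+i\eta)$. A limit point of maximizers at $\lambda_0+i\eta$ lies in $\cQ(\lambda_0)$ and has $f=\varphi(\lambda_0)$. Conversely, let $q\in\cQ(\lambda_0)$, and apply Proposition \ref{pr2}(a) along a sequence converging to $q$. For every $\bp''$ with moments $\mu''$ we obtain
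\begin{equation}\label{supp}
\varphi(\lambda_0;\mu'')\ge f_{\bp''}(\bp,q)=f(q)+\frac12\sum_lW_l(\mu_l''-\mu_l)+O(|\bp''-\bp|^2).
\end{equation}
Taking $\bp''=\bp$ gives $\varphi(\lambda_0)\ge f(q)$. \qed

\emph{Proof of Theorem \ref{th1}(ii).} Let $u^*$ be in the support of $\tilde\sigma$. Choose $V$ as in Proposition \ref{pr2}(b), equal to $-|u-u^*|^2$ near $u^*$ and negative elsewhere. For $z=\lambda_0+i\eta$ the left side in (b) is at least $\varphi(\lambda_0)$. By (a), every $f_{\bp}(\bp',q)$ is at most $\varphi(\lambda_0+i\eta)$, which tends to $\varphi(\lambda_0)$ as $\eta\downarrow0$. So for almost optimal pairs in (b) we have $V(u)\to0$. Consequently $u\to u^*$, $\bp'\to\bp$ and $f(q)\to\varphi(\lambda_0)$.

Thus there is a maximizer $q\in\cQ(\lambda_0)$ with $u_r^*=\frac12p_rW(\xi_r)$. From \eqref{theta} and \eqref{euler},
\[
\theta^H\cdot\bar u^*=\tfrac12W_1=-m\Re s^2,\qquad\theta^S\cdot\bar u^*=\sum_ll\mu_lW_l=k(1+\lambda_0\Re s).
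\]
For $\lambda_0=0$ we also have $\Re s=0$, by Lemma \ref{lemb}. So \eqref{ab} gives $\alpha(u^*)=\Re s$ and $\beta(u^*)=(\Im s)^2$, and \eqref{dec} becomes \eqref{mix}. Since $S_{2m}(tI)=1$, \eqref{pure} follows. \qed

\emph{Proof of Theorem \ref{th1}(iii).} The function $\varphi(\lambda_0;\mu)$ is locally Lipschitz in $\mu$ by \eqref{lip}. By Rademacher's theorem it is differentiable in $\mu$ outside a null set of pairs $(\lambda_0,\mu)$. This set is invariant under the scaling \eqref{scal}, so its section $\mu_1=1$ is also null. At a point of differentiability, \eqref{supp} shows that all maximizers have the same $W_1,\dots,W_k$. For $\lambda_0\ne0$ these numbers determine $\Re s^2$ and, by \eqref{euler}, $\Re s$. As $\Im s\ge0$, they determine $s$.

Now let $m=2$ and fix the weights. For almost all $(p,\lambda_0)$ we have $\lambda_0\neq0$ and $\varphi$ is differentiable in $p$ and $\lambda_0$. By \eqref{supp} and \eqref{scal}, all maximizers then share $\sum\mu_lW_l$ and $\sum l\mu_lW_l$. Hence they share $A$ and $\Re s$. Write $\omega=\lambda_0+s=x+iy$. The system \eqref{sys} gives $q_{22}=1/A$ and $q_{12}=-\omega/A$, so
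\[
\sum_l(l-2)\mu_lW_l=4\Re s^2-4\mu_3A^{-2}\Re\omega^2+2\mu_4A^{-2}.
\]
Therefore the maximizers share $y^2(A^2-\mu_3)$. It suffices to show that $A^2>\mu_3$ whenever $y>0$. The system contains the equations
\begin{gather*}
Aq_{11}=|\omega|^2+\mu_2q_{11},\qquad Aq_{02}=\omega^2+\mu_2\overline{q_{02}},\\
-As=\omega\bar\omega^2+2\mu_2q_{11}\bar\omega+\mu_2q_{02}\omega+\mu_3q_{12}.
\end{gather*}
The first gives $A>\mu_2$. Solve the first two for $q_{11}$ and $q_{02}$, and take the imaginary part of the third. The result is
\[
A-\frac{\mu_3}A=\frac{A^2-A\mu_2+2\mu_2^2}{A^2-\mu_2^2}\,x^2+\frac{A+2\mu_2}{A-\mu_2}\,y^2>0 .\qquad\blacksquare
\]

\section{Proof of Theorem \ref{th2}}\label{s4}

In this section $\omega=Y_{10}=z+\mu_1s$. For $\Im z>0$ we have $\Im\omega>0$ and $\Im s>0$.

\medskip
\emph{Proof of (i).} The system reads $Aq_{11}=1$, $As=-\bar\omega$, $A=|\omega|^2+\mu_2/A$. For $\Im z>0$ it gives $(A-\mu_1)\Im s=\Im z$, so $A>\mu_1$. Hence on $\cQ(\lambda_0)$
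\[
A\ge1,\qquad(A-1)\Im s=0,\qquad\Re s=-\frac{\lambda_0}{A+1},\qquad
\frac{A\lambda_0^2}{(A+1)^2}+\frac{\mu_2}{A^2}+A(\Im s)^2=1 .
\]
The sum of the first two terms in the last equation is strictly decreasing for $A\ge1$. So there is exactly one solution. If $\lambda_0^2/4+\mu_2\le1$, it has $A=1$ and $(\Im s)^2=1-\mu_2-\lambda_0^2/4$. Otherwise it has $\Im s=0$. \qed

For this solution $f=\log A+\Re s^2-\mu_2/(2A^2)\ge-1$. Jensen's inequality then gives, for every $m$,
\begin{equation}\label{phim}
\varphi(\lambda_0)\ge-m .
\end{equation}

\emph{Proof of (ii).} Let $A_0$ be the positive root of $A_0=|\lambda_0|^k+\mu_k/A_0$, and put $\gamma=A_0^{1/k}$. The system \eqref{sys} is invariant under
\[
\lambda_0\to\lambda_0/\gamma,\qquad\mu_l\to\mu_l/\gamma^{2l},\qquad q_{ab}\to\gamma^{a+b}q_{ab}.
\]
After this change $|\lambda_0|^k+\mu_k=1$, and \eqref{b1} gives $A\ge c$ and $|q_{ab}|\le C$, uniformly for bounded $p$. For $l<k$ the new $\mu_l$ is at most $\min\{Cp^{1-l/k},\mu_l|\lambda_0|^{-2l}\}$ in terms of the old parameters. So it is arbitrarily small in both cases of (ii).

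Write the system as $q_{mm}Y_{mm}=1$ together with $q_{ab}=(-1)^{a+b}q_{mm}Y_{m-a,m-b}$ for $0<a+b<k$. When $\mu_1=\dots=\mu_{k-1}=0$, it becomes
\[
q_{mm}(|\lambda_0|^k+\mu_kq_{mm})=1,\qquad q_{ab}=(-1)^{a+b}q_{mm}\lambda_0^{k-a-b}.
\]
This has a unique solution with $q_{mm}\ge0$, and its Jacobian is nondegenerate. By compactness and the implicit function theorem, for small $\mu_1,\dots,\mu_{k-1}$ there is only one solution with $|q_{ab}|\le C$ and $q_{mm}\ge0$. The complex conjugate of a solution is again a solution, so this one is real. \qed

\emph{Proof of (iii).} All constants below are independent of $p$ and $\lambda_0$. For a maximizer, \eqref{b2} and \eqref{phim} give $A\ge c$, and then $|q_{ab}|\le C$. Recall that $\mu_l=O(p^{1-l})$. If $|\omega|\le1$, then $A=|\omega|^k+O(1/p)$. So $|\omega|\ge c$ for large $p$.

By \eqref{Yab}, $Y_{ab}\omega^{-a}\bar\omega^{-b}-1$ is a polynomial without constant term in the variables $\mu_{a'+b'}q_{a'b'}\omega^{-a'}\bar\omega^{-b'}$ with $a'+b'\ge2$. Fix $\omega$. For large $p$ the equations \eqref{sys} with $a+b\ge2$ are a fixed point problem for a contraction on a large ball. Their solution $q_{ab}=(-\omega)^{-a}(-\bar\omega)^{-b}+O(1/p)$ is holomorphic in $\omega^{-1},\bar\omega^{-1}$, regarded as independent variables in a fixed polydisc, and it has real Taylor coefficients. Substitution gives
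\[
\frac{Y_{ab}}{\omega^a\bar\omega^b}=1+\mu_2\Big(\binom a2\omega^{-4}+ab|\omega|^{-4}+\binom b2\bar\omega^{-4}\Big)+O(p^{-2}).
\]
The remaining equation $s=-Y_{m-1,m}/A$ becomes $\lambda_0=\Xi(\omega)$, where
\begin{equation}\label{Xi}
\Xi(\omega)=\omega+\omega^{-1}-\mu_2\big((m-1)\omega^{-5}+m\,\omega^{-3}\bar\omega^{-2}\big)+O(p^{-2}).
\end{equation}
The function $\Xi$ is odd and commutes with conjugation. The error term is holomorphic in the same polydisc, so it may be differentiated.

For $\omega=x+iy$ write $\Xi=R(x,y^2)+iyK(x,y^2)$. Then
\[
R=x(1+|\omega|^{-2})+O(1/p),\qquad K=1-|\omega|^{-2}+O(1/p).
\]
These estimates hold uniformly for $|\omega|\ge c$, and also for the first derivatives in $(x,y^2)$ near the unit circle. The same reduction applies, continuously in the parameters, to a sequence from $\cQ(\lambda_0+i\eta_j,\mu^{(j)})$ converging to our maximizer. Along it $yK=\eta_j>0$ and $y>0$. Hence the maximizer satisfies
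\begin{equation}\label{curve}
y\ge0,\qquad K\ge0,\qquad yK=0,\qquad R=\lambda_0 .
\end{equation}

The first three conditions define a curve. It consists of an arc $y^2=1-x^2+O(1/p)$, $|x|\le x_*$, and of the two rays $y=0$, $|x|\ge x_*$, where $x_*=1+O(1/p)$. Along the arc $dR/dx=2+O(1/p)>0$. On the rays, \eqref{Xi} gives
\[
\partial_xR-K=2\partial_{\bar\omega}\Xi=4m\mu_2x^{-6}+O(p^{-2}).
\]
This is positive for $|x|\le2$, because $\mu_2\ge1/p$. For $|x|\ge2$ we have $\partial_xR\ge1/2$. So $R$ is strictly increasing along the whole curve. Thus \eqref{curve} has only one solution, and $\lambda_0$ is regular. Moreover, $\pi\rho_m=y$ is positive exactly when
\[
|\lambda_0|<\lambda_*:=\Xi(x_*)=2-(2m-1)\mu_2+O(p^{-2}).
\]
On the arc $x=\lambda_0/2+O(1/p)$, which gives the formula for $\rho_m$. \qed

\section{Proof of Theorem \ref{th3}}\label{s5}

Now $\mu_l=l!\,p^{1-l}$. The case $m=1$ is contained in Theorem \ref{th2}(i), so let $k\ge4$.

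For $q\in\cQ(0)$ use the numbers $\kappa_l$ of Lemma \ref{lemb}. Then $s=i\kappa_1$ and $f(q)=f_0(\kappa)$, and \eqref{sys} reads
\begin{equation}\label{sys0}
B_k(\kappa)\,\kappa_l=B_{k-l}(\kappa).
\end{equation}
By Lemma \ref{lem0} and Theorem \ref{th1}(i), $\varphi(0)=\max f_0$, and each maximizer in $\cQ(0)$ maximizes $f_0$.

Put $v_l=\big(\binom kl\mu_l\big)^{1/2}\kappa_l$ and $(k)_l=k!/(k-l)!$. Then $B_k=\sqrt{\mu_k}\,P(v)$, where
\begin{equation}\label{P}
P(v)=\sum_{\sum ln_l=k}c_{\mathbf n}\prod_lv_l^{n_l},\qquad
c_{\mathbf n}=\Big(\frac{k!\,p^{j-1}}{\prod_ln_l!^2\,(k)_l^{n_l}}\Big)^{1/2},\qquad j=\sum_ln_l .
\end{equation}
The only term with $j=1$ is $v_k$. Define
\[
\Gamma(p)=\max_{v\in[0,\infty)^k}\Big\{\log P(v)-\frac{|v|^2-1}2\Big\}=\varphi(0)-\frac12\log\mu_k+\frac12 .
\]
This function is continuous and nondecreasing. The point $e_k=(0,\dots,0,1)$ shows that $\Gamma\ge0$. Set $p_c=\sup\{p:\Gamma(p)=0\}$. Lemmas \ref{lemup} and \ref{lemlow} below show that $ck\le p_c<k$.

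Let $p<p_c$. If a maximizer had $P(v)>v_k$, a slight increase of $p$ would make $\Gamma$ positive. So $P(v)=v_k$, which forces $v=e_k$. This proves (i).

The sequence $\kappa_l$ is log-convex. So $\kappa_1=0$ implies $\kappa_l=0$ for $0<l<k$, and then $v=e_k$ by \eqref{sys0}. For $p>p_c$ the point $e_k$ is not a maximizer. This proves (ii).

Suppose that $\kappa_1\to0$ along a sequence of maximizers with $p\downarrow p_c$. Maximizers are bounded, so $v\to e_k$ and $B_k^2\to\mu_k$. By \eqref{sys0}, $\kappa_{k-1}=\kappa_1/B_k$. Log-convexity then gives $\kappa_l=O(\kappa_1)$ for $0<l<k$. Hence
\[
B_k\kappa_1=B_{k-1}=\mu_{k-1}\kappa_1/B_k+O(\kappa_1^2).
\]
Divide by $\kappa_1>0$ and pass to the limit. We get $\mu_k=\mu_{k-1}$ at $p=p_c$, that is, $p_c=k$. This contradicts $p_c<k$, so the transition is discontinuous. It remains to prove the two bounds on $p_c$.

\begin{lemma}\label{lemup}
If $k\ge4$, then $\Gamma(k)>0$.
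\end{lemma}

\emph{Proof.} For $p=k$, \eqref{P} gives
\[
P(v)\ge v_k+v_1v_{k-1}+2^{-1/2}v_1^2v_{k-2}+c'v_2v_{k-2}
\]
with some $c'>0$. For small $t>0$ take
\[
v_1=v_{k-1}=\sqrt t,\qquad v_{k-2}=t/\sqrt2,\qquad v_k=1-t/2 .
\]
If $k>4$, take also $v_2=c't/\sqrt2$. Let the other coordinates vanish. Without the contributions of $c'v_2v_{k-2}$ and of this additional coordinate, both $\log P$ and $(|v|^2-1)/2$ would equal $t/2+3t^2/8+O(t^3)$. These contributions add $c't^2/2$ to the difference if $k=4$, and $c'^2t^2/4$ if $k>4$, up to $O(t^3)$. \qed

\begin{lemma}\label{lemlow}
There is an absolute constant $c>0$ such that $\Gamma(p)=0$ for $p\le ck$.
\end{lemma}

\emph{Proof.} All constants in this proof are absolute. Let $P_j$ be the part of $P$ of degree $j\ge2$, and put $t=\sum_{l<k}v_l^2$. By the Cauchy--Schwarz inequality,
\[
P_j(v)^2\le\frac{t^j}{j!}\sum_{\sum n_l=j}c_{\mathbf n}^2\prod_ln_l!=\frac{t^j}{j!}\cdot\frac{p^{j-1}}{j!}\,\Sigma_j,\qquad
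\Sigma_j=\sum_{\substack{l_1+\dots+l_j=k\\ l_1,\dots,l_j\ge1}}\frac{k!}{(k)_{l_1}\cdots(k)_{l_j}} .
\]
Consider a term of $\Sigma_j$ whose largest part is $k-r$, so that $j-1\le r<k$. The other parts are at most $k/2$, and $(k)_l\ge(2k/e)^l$ for $l\le k/2$. Using $r!\le er(r/e)^r$ and $k^{-r}\le k^{1-j}r^{j-1-r}$, we bound the term by
\[
r!\,(e/2k)^r\le e\,k^{1-j}r^j2^{-r}.
\]
There are at most $j\,r^{j-2}/(j-2)!$ such terms. Since $\sum_rr^{2j-2}2^{-r}\le C^j(2j-2)!$, we obtain $\Sigma_j\le C^jj!\,k^{1-j}$. With $\varepsilon=Cp/k$ this yields
\[
P(v)-v_k\le C\sum_{j\ge2}\frac{\varepsilon^{(j-1)/2}t^{j/2}}{\sqrt{j!}}\le C\sqrt\varepsilon\,te^{\varepsilon t}.
\]
As $v_ke^{(1-v_k^2)/2}\le1$, for small $\varepsilon$ we get
\[
P(v)\,e^{(1-|v|^2)/2}\le\big(1+C\sqrt\varepsilon\,te^{\varepsilon t}\big)e^{-t/2}\le1 .\qquad\blacksquare
\]

\section{Appendix}

Let $\bQ$ be a unimodular law of rooted locally finite trees whose edges have types $1,\dots,r_0$. Suppose that the degree of the root $o$ has a finite second moment, and that the mean number $2u_r$ of edges of type $r$ at $o$ is positive for each $r$.

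\subsection{Resolvents of unimodular trees}

Let $H$ be the adjacency operator with weight $\sqrt{\xi_r}$ on the edges of type $r$. It is almost surely essentially self-adjoint on the finitely supported vectors \cite[Section 2]{Bo}. Let $\sigma_{\bQ}$ be its expected spectral measure at $o$, and put $U(z)=\int\log|x-z|\,\sigma_{\bQ}(dx)$ for $\Im z>0$.

\medskip
\textbf{(T1)} \emph{If finite matrices $H_\ell$ with nonpositive imaginary parts coincide with $H$ on the ball of radius $\ell$ around $o$, then $(H_\ell-z)^{-1}_{oo}\to(H-z)^{-1}_{oo}$. If the empirical neighborhood distributions of finite weighted graphs tend to $\bQ$, then $\liminf n^{-1}\log|\det(M_n-z)|\ge U(z)$, whatever the phases of the weights.}

Indeed, the resolvents are bounded by $1/\Im z$. They eventually agree on each vector $(H-z)\phi$ with finitely supported $\phi$, and these vectors are dense. On a tree the phases are removed by a diagonal unitary conjugation. So the empirical spectral measures converge to $\sigma_{\bQ}$, and $\log|x-z|$ is continuous and bounded below.

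\medskip
For an edge $ov$ of weight $\sqrt{\xi_v}$, let $g_v$ and $g_v'$ be the diagonal resolvent entries at $v$ and at $o$ after this edge is removed. Put $Y=z+\sum_v\xi_vg_v$, so that $(H-z)^{-1}_{oo}=-1/Y$.

\medskip
\textbf{(T2)} $\displaystyle U(z)=\E\log|Y|-\frac12\,\E\sum_{v\sim o}\log|1-\xi_vg_vg_v'|$.

\medskip
To prove this Bethe formula, differentiate in $z$ the holomorphic function whose real part is the right side. By unimodularity the second term contributes
\[
\E\sum_v\frac{\xi_vg_v'\,\partial_zg_v}{1-\xi_vg_vg_v'}=-\E\sum_v\frac{\xi_v\,\partial_zg_v}Y .
\]
So the derivative equals $\E Y^{-1}=\int(z-x)^{-1}\sigma_{\bQ}(dx)$. Both sides of (T2) are $\log|z|+o(1)$ as $z\to i\infty$.

\subsection{The number of graphs with a given local limit}

Let $\bQ_\ell$ be the law of the tree truncated at depth $\ell$. Let $D(r,\mathsf t,\mathsf t')$ count the edges $ov$ of type $r$ whose removal leaves trees, rooted at $v$ and at $o$, with depth $\ell$ truncations $\mathsf t$ and $\mathsf t'$. Put $e=\E D$ and
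\[
J_{\ell+1}=-\sum_{\mathsf T}\bQ_{\ell+1}(\mathsf T)\log\bQ_{\ell+1}(\mathsf T)-\sum_{r,\mathsf t,\mathsf t'}\E\log D!+\frac12\sum_{r,\mathsf t,\mathsf t'}e(\log e-1).
\]
The following is part of \cite[Theorem 3]{DA}, which extends the theorem of Bordenave and Caputo \cite{BC} to marked graphs.

\medskip
\textbf{(T3)} \emph{The entropies of the $\bQ_\ell$ are finite, and the sequence $J_\ell$ is nonincreasing. Let $\mathcal U$ be a weak neighborhood of $\bQ$. Let $\mathcal N_n$ be the number of simple graphs on $\{1,\dots,n\}$ that have $N_r=\lfloor nu_r\rfloor$ edges of type $r$ for each $r$, and whose empirical neighborhood distribution lies in $\mathcal U$. Then}
\[
\liminf_{n\to\infty}\frac{\log\mathcal N_n-|N|\log n}n\ge\lim_{\ell\to\infty}J_\ell .
\]

\end{document}
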